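\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\top}
\def\e{\varepsilon}
\def\tr{\mathrm{tr}}
\def\HS{\mathrm{HS}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\1{\mathbf{1}}
\allowdisplaybreaks

\title{Optimal normal approximation for quadratic forms,\\ with an application to variance components estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the normal approximation of a vector of quadratic forms in $d$ independent random variables, uniformly over convex sets. The best earlier rates are square roots of fourth-order quantities. We prove a bound that is linear in such a quantity, in the third cumulant and in a Lyapunov ratio $L$. It can be of order $1/d$, even for discrete variables. The bound needs six moments (four if the diagonals vanish), and its constant is polynomial in the number of forms. For sub-Gaussian variables that stay away from two-point laws we prove a matching lower bound: up to an additive multiple of $L$, the error has the exact order of the third and fourth cumulants. This extends the optimal fourth moment theorem from Gaussian to non-Gaussian quadratic forms. Examples show that neither the term $L$ nor the exclusion of two-point laws can be dropped. As an application, we bound the error in the normal approximation of the score in a linear random-effects model.
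\end{abstract}

\section{Introduction}

Let $\zeta=(\zeta_1,\ldots,\zeta_d)^\T$ have independent components with mean 0 and variance 1, and let $Q_1,\ldots,Q_K$ be real symmetric $d\times d$ matrices. This paper asks how far the vector $w\in\R^K$ with components
\begin{equation}\label{qf}
w_k=\zeta^\T Q_k\zeta-\tr(Q_k),\qquad k=1,\ldots,K,
\end{equation}
is from a normal vector. Motivated by random-effects models, \citet[Theorem 2]{DE} gave a finite sample bound of order $d^{1/2}q^2+dq^3$, where $q=\max_k\|Q_k\|$. Their bound applies to sub-Gaussian $\zeta_i$, positive semidefinite $Q_k$ and test functions with three derivatives, and they remarked that it did not seem to be optimal. We find the optimal order, and we do so for indicators of convex sets.

Earlier work is easiest to describe for $w=\sum_{i<j}a_{ij}\zeta_i\zeta_j$ with variance 1, where $A=(a_{ij})$ is symmetric with zero diagonal. For iid variables, the Kolmogorov distance to the normal law is $O(\|A\|)$ under three moments \citep{GT99} and $O\{\tr(A^4)^{1/2}\}$ under four \citep{SZ}. Nonzero diagonals are treated by \citet{GT02} and \citet{PS}, and \citet{GTY} obtained a one-term Edgeworth expansion for a single form in iid variables with six moments. For vectors, \citet{DP} use smooth test functions and \citet{FK} use the Wasserstein distance. Their rates are also square roots, of fourth cumulants and maximal influences. The convex-set bounds of \citet{CYZ} need a dominant sum of independent terms, which a quadratic form usually lacks.

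More is known when $\zeta$ is Gaussian. The exact rate is then the larger of the third and fourth cumulants; see \citet{NP}, and \citet{CCL} for vectors. This can be as small as the square of the bounds above. The proofs use Malliavin calculus, and we know of no counterpart for general independent variables, where $w$ may be discrete.

Theorems \ref{thm:upper} and \ref{thm:lower} supply such a counterpart. In the special case above, Theorem \ref{thm:upper} bounds the distance by a constant times
\begin{equation}\label{simple}
|\tr(A^3)|+\tr(A^4)+\sum_{i<j}|a_{ij}|^3 .
\end{equation}
Each term is $O\{\tr(A^4)^{1/2}\}$, and the sum can be $O\{\tr(A^4)\}$. The theorem covers vectors, arbitrary diagonals and variables that are not identically distributed. Theorem \ref{thm:lower} is a lower bound that holds for every choice of the matrices. It matches the upper bound except for the last term in \eqref{simple}, which is itself attained by lattice variables.

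The proofs treat low and high frequencies separately. At low frequencies we use Lindeberg's replacement method for polynomials \citep{Rotar} and iterated Gaussian integration by parts \citep{BBNP}. At high frequencies we borrow the decoupling inequality of \citet{Gotze79}, the reduction to random signs used by \citet{BG}, comparison with a lazier random walk \citep{Halasz,KKS}, and a hypercontractive series estimate like those in \citet{Berkowitz} and \citet{KSSS}. The main new ingredient is Lemma \ref{lem:quad}, which controls the characteristic function of a quadratic form up to frequencies of order $1/\sum|a_{ij}|^3$.

Section \ref{sec:notation} fixes notation and Section \ref{sec:QF} states the results. Section \ref{sec:RE} applies them to a linear random-effects model, and Section \ref{sec:disc} lists what remains open. The main proofs are in the Appendices.

\section{Notation}\label{sec:notation}

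We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\langle\cdot,\cdot\rangle$ for the entrywise inner product of tensors. For a random variable $\xi$, $\|\xi\|_p$ is its $L^p$ norm and $\|\xi\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}\|\xi\|_p$. For $f:\R^K\to\R$, $|f|_j$ is the largest supremum norm of a partial derivative of order $j$. The vector $z\sim N(0,I_K)$ has law $\Phi$ and density $\varphi$. The class of convex Borel subsets of $\R^K$ is $\mathcal C$.

\section{Results for quadratic forms}\label{sec:QF}

\subsection{Normal approximation}

We allow a more general diagonal part than in \eqref{qf}. Let $(\zeta_i,g_i)\in\R\times\R^K$, $i=1,\ldots,d$, be independent pairs with mean 0 such that, for some $\beta\ge3$,
\begin{equation}\label{moments}
\E\zeta_i^2=1,\qquad \E\zeta_i^4\le\beta,\qquad \E\|g_i\|^3<\infty .
\end{equation}
The dependence within each pair is arbitrary. Given vectors $a_{ij}=a_{ji}\in\R^K$ with $a_{ii}=0$, put
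\begin{equation}\label{stat}
w=\sum_i g_i+\sum_{i<j}a_{ij}\zeta_i\zeta_j .
\end{equation}
If $Q_k=(q^{(k)}_{ij})$, then \eqref{qf} is the case $a_{ij}=2(q_{ij}^{(k)})_k$ and $g_i=(q_{ii}^{(k)})_k(\zeta_i^2-1)$. The last condition in \eqref{moments} then asks for a sixth moment wherever a diagonal entry is nonzero. The distance of interest is
\[
\Delta=\sup_{S\in\mathcal C}|\P(w\in S)-\Phi(S)| ,
\]
and we assume throughout that $\Cov(w)=I_K$. This is only a normalization, since linear maps preserve both $\mathcal C$ and the form \eqref{stat}. If the covariance is singular, one works in its range.

For $\theta\in\R^K$, let $A_\theta=(\theta^\T a_{ij})\in\R^{d\times d}$ and $b_\theta=\{\E(\zeta_i\,\theta^\T g_i)\}_i\in\R^d$. With suprema over unit vectors $\theta$, define
\begin{align*}
\kappa_3&=\sup_\theta|\E(\theta^\T w)^3|, & \Lambda&=\sup_\theta\{\tr(A_\theta^4)+\|A_\theta b_\theta\|^2\},\\
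\kappa_4&=\sup_\theta|\E(\theta^\T w)^4-3|, & L&=\sum_i\E\|g_i\|^3+\sum_{i<j}\|a_{ij}\|^3 .
\end{align*}
Finally, let $\Psi$ be the signed measure with the Edgeworth density $\varphi-\frac16\langle\E w^{\otimes3},\nabla^3\varphi\rangle$.

\begin{thm}\label{thm:upper}
Let $w$ be given by \eqref{moments}--\eqref{stat}, with $\Cov(w)=I_K$. There is an absolute constant $c_0$ such that
\begin{equation}\label{edge}
\sup_{S\in\mathcal C}|\P(w\in S)-\Psi(S)|\le(\beta K)^{c_0}(\Lambda+L)
\end{equation}
and
\begin{equation}\label{main}
\Delta\le(\beta K)^{c_0}(\kappa_3+\Lambda+L).
\end{equation}
\end{thm}

Theorem \ref{thm:upper} is proved in Appendices \ref{app:upper}--\ref{app:high}. No smoothness condition, such as Cram\'er's, is imposed. In the rest of this subsection, $C$ denotes a fixed power of $\beta K$.

Expanding the cube shows that, for a unit vector $\theta$,
\begin{equation}\label{third}
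\E(\theta^\T w)^3=\tr(A_\theta^3)+3b_\theta^\T A_\theta b_\theta+3\sum_i(A_\theta^2)_{ii}\E(\zeta_i^2\,\theta^\T g_i)+R_\theta ,
\end{equation}
where $R_\theta=\sum_i\E(\theta^\T g_i)^3+\sum_{i<j}(\theta^\T a_{ij})^3\E\zeta_i^3\,\E\zeta_j^3$ satisfies $|R_\theta|\le\beta L$. So \eqref{main} reduces to \eqref{simple} when $K=1$ and $g_i=0$. Since $\|A_\theta\|_\HS^2\le2$ and $\|b_\theta\|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{k3}
\kappa_3\le C(\Lambda^{1/2}+L),\qquad \Lambda\le3\sup_\theta\|A_\theta\|^2\le6 .
\end{equation}

For an example where the gain is largest, let $H$ be an $n\times n$ Hadamard matrix, $d=2n$, and $w=n^{-1}\sum_{i,j\le n}H_{ij}\zeta_i\zeta_{n+j}$. Then $\tr(A^3)=0$, $\Lambda=2/n$ and $L=1/n$. Hence $\Delta=O(1/d)$, whereas $\|A\|$ and $\tr(A^4)^{1/2}$ are of order $d^{-1/2}$.

A weaker bound, which is often easier to use, involves only operator norms.

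\begin{cor}\label{cor:op}
In the setting of Theorem \ref{thm:upper}, suppose that $w$ has the form \eqref{qf}, and let $q=\sup_\theta\|\sum_k\theta_kQ_k\|$. Then $\Delta\le C(q+\sum_i\E\|g_i\|^3)$. If $\E|\zeta_i^2-1|^3\le\beta\Var(\zeta_i^2)$ for all $i$, then $\Delta\le Cq$.
\end{cor}

Indeed, $\|A_\theta\|\le4q$ and $\sum_{i<j}\|a_{ij}\|^3\le2Kq$, so the first bound follows from \eqref{k3}. Under the extra condition, $\sum_i\E\|g_i\|^3\le\beta q\sum_i\E\|g_i\|^2\le\beta Kq$.

To compare with \citet{DE}, note that unit variance forces $d^{1/2}q\ge1/C$, and that $\sum_i\E\|g_i\|^3=O(dq^3)$ when sixth moments are bounded. For standardized $w$, the corollary therefore recovers their rate, now for convex sets. It is usually much smaller. If $K=1$, the kurtoses stay away from 1, and $Q_1$ is a multiple of a projection of rank $r$, then their bound tends to 0 only when $r/d^{2/3}\to\infty$. The corollary gives $O(r^{-1/2})$ for every $d$.

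\subsection{A matching lower bound}

Pearson's inequality states that $\E\zeta^4\ge(\E\zeta^3)^2+1$ for standardized $\zeta$, with equality exactly for two-point laws. The next theorem asks that the inequality be strict, uniformly in $i$.

\begin{thm}\label{thm:lower}
Let $w$ be given by \eqref{qf}, with $\Cov(w)=I_K$. Suppose that, for some $\gamma,\tau\in(0,\infty)$ and all $i$,
\[
\|\zeta_i\|_{\psi_2}\le\gamma,\qquad \E\zeta_i^4-(\E\zeta_i^3)^2-1\ge\tau .
\]
Then there is a constant $C$, depending only on $K$, $\gamma$ and $\tau$, such that
\begin{equation}\label{twosided}
C^{-1}(\kappa_3+\kappa_4)-L\le\Delta\le C(\kappa_3+\kappa_4+L).
\end{equation}
The same holds with $\Lambda$ in place of $\kappa_4$.
\end{thm}

Theorem \ref{thm:lower} is proved in Appendix \ref{app:lower}. When $\zeta$ is Gaussian, replacing each $\zeta_i$ by a normalized sum of $m$ independent copies leaves the law of $w$ unchanged and sends $L$ to 0 as $m\to\infty$. So $\Delta\asymp\kappa_3+\kappa_4$ in that case, which is the rate of \citet{NP} and \citet{CCL} for the second chaos.

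In general the term $L$ is needed. Suppose that $K=1$, $g_i=0$, $a_{ij}\in\{0,\pm a\}$, and that the $\zeta_i$ are integer valued. Then $L=a$ and $w$ never falls in $(0,a)$, so $\Delta\ge\varphi(1)L$. Under the conditions of Theorem \ref{thm:lower}, every such form satisfies $\Delta\asymp\kappa_3+\kappa_4+L$.

The condition $\tau>0$ is also needed. Let all variables be Rademacher, let $S_1,S_2$ be normalized sums of two further blocks of $m$ variables, and put
\[
w=\{\zeta_1S_1+\zeta_2S_2+\lambda(\zeta_1\zeta_2-S_1S_2)\}/(2+2\lambda^2)^{1/2}.
\]
As $m\to\infty$, $L$ tends to a limit of order $\lambda^3$. Also, $w$ converges in law and in moments to $w_\infty=(U+\lambda sR/\sqrt2)/(1+\lambda^2)^{1/2}$. Here $R=1-(U^2-V^2)/2$, the variables $U,V$ are standard normal, $s$ is a random sign, and $U,V,s$ are independent. Since $\E(R^2\mid U)=2+(U^4-6U^2+3)/4$, Taylor's theorem gives
\[
\E f(w_\infty)=\E f(U)+\frac{\lambda^2}{16}\E f^{(6)}(U)+O(\lambda^4)
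\]
when $f$ is a polynomial or is smooth with compact support. For small $\lambda$ and large $m$, it follows that $\kappa_3+\kappa_4+L=O(\lambda^3)$ while $\Delta$ is at least of order $\lambda^2$. So the upper bound in \eqref{twosided} fails. At $\lambda=0$ we have $\Delta+L\to0$ and $\Lambda\ge1/2$, so the lower bound in terms of $\Lambda$ fails too. The special role of Rademacher variables was noticed by \citet{BDMM}, who proved a qualitative fourth moment theorem for matrices with entries in $\{0,1\}$.

\section{Linear random-effects models}\label{sec:RE}

Consider the model $y=Xu+e$, where $X$ is a fixed $n\times p$ matrix. The components of $u$ and $e$ are independent with mean 0, and $\Var(e_i)=\sigma_0^2>0$ and $\Var(u_j)=\sigma_0^2\eta_0^2/p>0$. Let $\zeta\in\R^{n+p}$ collect the standardized components. Let $\mathbf S\in\R^2$ be the score of the Gaussian likelihood for $(\sigma^2,\eta^2)$ at the true parameter. Write $\lambda_1\ge\cdots\ge\lambda_n$ for the eigenvalues of $XX^\T/p$, assume that they are not all equal, and put
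\[
m_i=\frac{\lambda_i}{1+\eta_0^2\lambda_i},\qquad \bar m=\frac1n\sum_im_i,\qquad h=\frac1n+\frac{\max_i(m_i-\bar m)^2}{\sum_i(m_i-\bar m)^2}.
\]

\begin{prop}\label{prop:RE}
Suppose that $\E\zeta_i^6\le\beta$ and $\Var(\zeta_i^2)\ge1/\beta$ for all $i$, where $\beta\ge3$. There is a constant $C$, depending only on $\beta$, such that
\[
\sup_{S\in\mathcal C}\big|\P\{\Cov(\mathbf S)^{-1/2}\mathbf S\in S\}-\Phi(S)\big|\le Ch^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\Omega=I+\eta_0^2XX^\T/p$. Then $y=\sigma_0\Omega^{1/2}P\zeta$ with $PP^\T=I_n$. Each linear combination of the components of $\mathbf S$ equals $\zeta^\T Q\zeta-\tr(Q)$, where $Q=P^\T(\alpha_1I+\alpha_2\Omega^{-1}XX^\T/p)P$ for some $\alpha_1,\alpha_2$. Its variance is at least $\|Q\|_\HS^2/\beta$. The nonzero eigenvalues of $Q$ are among the numbers $\alpha_1+\alpha_2m_i$, so $\|Q\|^2\le h\|Q\|_\HS^2$ by Cauchy--Schwarz. Thus $q\le(\beta h)^{1/2}$. Now apply Corollary \ref{cor:op} with $2\beta^2$ in place of $\beta$.
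\end{proof}

If $v$ is the empirical variance of the $\lambda_i$, then $nh\le1+\lambda_1^2(1+\eta_0^2\lambda_1)^4/v$. The rate is therefore $n^{-1/2}$ when $\eta_0$, $\lambda_1$ and $1/v$ are bounded, however large $p$ is. The corresponding step in the proof of Proposition 3 of \citet{DE} gives $(n+p)/n^{3/2}$ for smooth test functions. Proposition \ref{prop:RE} concerns the score; we do not treat the nonlinear remainder in the maximum likelihood estimator.

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:upper} and \ref{thm:lower} identify the order of the error as a function of the matrices, up to the Lyapunov term. Three questions remain. First, our proof gives a very large exponent $c_0$. For sums of independent vectors, \citet{Ling} has recently removed all dependence on the dimension, and we do not know the best dependence on $K$ here. Second, $L$ may be unnecessary for variables with smooth densities; we have shown this only in the Gaussian case. Third, for two-point laws we have only the upper bound \eqref{main}, and the last example in Section \ref{sec:QF} shows that a sharp bound must involve more than $\kappa_3$, $\kappa_4$ and $L$.

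\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

In Appendices \ref{app:upper}--\ref{app:high}, $C$ and $1/c$ denote positive quantities bounded by an absolute power of $\beta K$. They may change from line to line, and $O(x)$ means bounded by $Cx$. Put $\e=\Lambda+L$. By \eqref{k3}, the total variation of $\Psi$ is $O(1+\e)$, so we may assume that $\e\le c$. In particular, we may use finitely many inequalities $C\e^a\le1$ with $a>0$ absolute.

Define
\[
\ell_i=\sum_ja_{ij}\zeta_j,\quad \Sigma_i=\Cov(\ell_i),\quad \sigma_i^2=\sum_j\|a_{ij}\|^2,\quad L_i=\sum_j\|a_{ij}\|^3,\quad \nu_i^3=\E\|g_i\|^3 .
\]
Write $A^{(m)},b^{(m)}$ for $A_\theta,b_\theta$ when $\theta$ is the $m$th basis vector. Since $\sigma_i^2=\sum_m\{(A^{(m)})^2\}_{ii}$, we have
\begin{equation}\label{basic}
\begin{gathered}
\sum_i(\E\|g_i\|^2+\sigma_i^2)\le2K,\qquad \sum_i(\sigma_i^4+\nu_i^3+L_i)\le C\e,\qquad \sum_i\sigma_i^3\le C\e^{1/2},\\
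\sum_i\nu_i^4+\sum_{i,j}\|a_{ij}\|^4\le C\e^{4/3},\qquad \|A_\theta\|\le\e^{1/4}\|\theta\|,\qquad L_i\le\sigma_i^3 .
\end{gathered}
\end{equation}
Linear forms $\xi$ in the $\zeta_j$ satisfy $\|\xi\|_4\le C\|\xi\|_2$. If $x$ has independent centered components with fourth moments at most $\beta$, then
\begin{equation}\label{var}
\Var(x^\T Mx)\le2\beta\|M\|_\HS^2 .
\end{equation}
We also use polarization: the coefficients of a homogeneous polynomial in $\theta$ of degree at most four, with values in a normed space, are bounded by $C$ times its supremum on the unit sphere.

The theorem follows from two lemmas, which are proved in Appendices \ref{app:low} and \ref{app:high}.

\begin{lemma}\label{lem:low}
If $|f|_j\le2\e^{-j/100}$ for $j=0,\ldots,9$, then $|\E f(w)-\int f\,d\Psi|\le C\e$.
\end{lemma}

\begin{lemma}\label{lem:high}
On an enlarged probability space there is an event $\mathcal E$ with $\P(\mathcal E^c)\le C\e$ such that $|\E(e^{\mathrm it^\T w}\1_{\mathcal E})|\le\e^{3K+1}$ whenever $\e^{-1/200}\le\|t\|\le T$. Here $T=c/\e\le1/\e$.
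\end{lemma}

Let $N=\e^{-1/200}$ and $T'=T/K^{1/2}$, and define the kernels
\[
\eta(x)=\prod_{k=1}^K\frac{1-\cos(T'x_k)}{\pi T'x_k^2},\qquad
\chi(x)=\prod_{k=1}^K\frac{\sin\{(K+1)Nx_k\}\sin(KNx_k)}{\pi KNx_k^2}.
\]
Both Fourier transforms take values in $[0,1]$. The first kernel is a probability density, and $\hat\eta$ vanishes outside $[-T',T']^K$. The transform $\hat\chi$ equals 1 on $[-N,N]^K$ and vanishes outside $[-3KN,3KN]^K$. By Cauchy--Schwarz, $\int|\chi|\le(1+1/K)^{K/2}\le2$.

Fix $S\in\mathcal C$, put $\psi=\eta-\eta*\chi$, and write $\1_S*\eta=\1_S*\eta*\chi+\1_S*\psi$. By Bernstein's inequality for band-limited functions, the first summand has $|\cdot|_j\le2(3KN)^j$, so Lemma \ref{lem:low} applies to it.

For the second summand, note that $\int|\psi|\le3$, that $|\psi|$ has mass $O(\e)$ outside $[-1/\e,1/\e]^K$, and that $\hat\psi(t)=0$ unless $N\le\|t\|\le T$. Let $\mu$ be either $\P(w\in\cdot\,,\mathcal E)$ or $\Psi$. In both cases $|\hat\mu|\le\e^{3K+1}$ on this annulus, $|\mu|$ has total mass $O(1)$, and its mass outside $[-1/\e,1/\e]^K$ is $O(\e)$. Fourier inversion on the cube $[-2/\e,2/\e]^K$ and the tail bounds off it give
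\[
\int|\mu*\psi|\le(4/\e)^K(T'/\pi)^K\e^{3K+1}+C\e\le C\e .
\]
The event $\mathcal E^c$ contributes at most $3\P(\mathcal E^c)$. So if $\mu_0=\P(w\in\cdot)-\Psi$ and $\xi$ has density $\eta$, then
\begin{equation}\label{smoothed}
|\E\mu_0(S+\xi)|\le C\e\qquad\text{for all }S\in\mathcal C .
\end{equation}

We remove the smoothing in the usual way \citep{BR}. Choose $h=C\e$ so that $\alpha=\P(\|\xi\|<h)\ge3/4$. The sets $S^h=\{x:\mathrm{dist}(x,S)\le h\}$ and $S^{-h}=\{x:\mathrm{dist}(x,S^c)\ge h\}$ are convex. Their Gaussian measures satisfy $\Phi(S^{2h}\setminus S^{-2h})\le Ch$ \citep{Ball,Bentkus}. By Cauchy--Schwarz and \eqref{k3},
\[
|\Psi|(S^{2h}\setminus S^{-2h})\le Ch+C\kappa_3h^{1/2}\le C\e .
\]
Hence $\mu_0(S^{-h}+x)-C\e\le\mu_0(S)\le\mu_0(S^h+x)+C\e$ whenever $\|x\|<h$. Let $D=\sup_{S\in\mathcal C}|\mu_0(S)|$. Averaging over $\xi$ and using \eqref{smoothed} gives $\alpha D\le C\e+(1-\alpha)D$. This proves \eqref{edge}. Since $\Psi-\Phi$ has total variation $O(\kappa_3)$, \eqref{main} follows. \qed

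\section{Proof of Lemma \ref{lem:low}}\label{app:low}

\subsection*{Step 1: Gaussian identities}

Let $(\zeta_i^*,g_i^*)$ be independent Gaussian pairs with the same means and covariances as $(\zeta_i,g_i)$, and form $w^*$ from them as in \eqref{stat}. Standardizing each pair, we can write
\[
\theta^\T w^*=h_\theta^\T G+\tfrac12G^\T A_\theta G .
\]
Here $G$ is a standard normal vector whose coordinates each depend on one pair, and $A_\theta$ has been padded with zeros. The vector $h_\theta$ is linear in $\theta$, with $\|h_\theta\|\le\|\theta\|$ and $A_\theta h_\theta=A_\theta b_\theta$. For $r=1,2,3$ define the random polynomials
\[
\Gamma_r(\theta)=\tfrac{r+1}2h_\theta^\T A_\theta^{r-1}h_\theta+\tfrac{r+2}2h_\theta^\T A_\theta^rG+\tfrac12G^\T A_\theta^{r+1}G .
\]
Put $\bar\Gamma_r=\E\Gamma_r$, $Y_r=\Gamma_r-\bar\Gamma_r$ and $Y_0(\theta)=\theta^\T w^*$. Then $\bar\Gamma_1(\theta)=\Var(\theta^\T w^*)$. For unit $\theta$ we have
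\begin{equation}\label{gam}
\|Y_1(\theta)\|_2+|\bar\Gamma_2(\theta)|\le C\Lambda^{1/2},\qquad \|\Gamma_3(\theta)\|_2\le C\Lambda ,
\end{equation}
where the second bound uses $\|A_\theta^3h_\theta\|\le\|A_\theta\|^2\|A_\theta b_\theta\|\le\Lambda$. By polarization, the coefficients obey the same bounds.

For symmetric $M$, Gaussian integration by parts gives
\[
\E\{(a^\T G+G^\T MG-\tr M)u(G)\}=\E\langle a+MG,\nabla u(G)\rangle .
\]
Applying this to each coefficient yields $\E\{Y_{r-1}(\nabla)F(w^*)\}=\E\{\Gamma_r(\nabla)F(w^*)\}$. Here the differential operator acts on $F$ alone. With $w_s=s^{1/2}w^*+(1-s)^{1/2}z$ and $z$ independent of $w^*$, it follows that
\begin{align}
\frac d{ds}\E F(w_s)&=\frac12\E\{Y_1(\nabla)F(w_s)\}\label{int1}\\
&=\frac{s^{1/2}}2\E\{\bar\Gamma_2(\nabla)F(w_s)\}+\frac s2\E\{\Gamma_3(\nabla)F(w_s)\}.\label{int2}
\end{align}

We record a crude consequence. Let $U$ be any statistic of the form \eqref{stat} with $\|\Cov(U)\|\le C$, and let $z_U\sim N\{0,\Cov(U)\}$. With the quantities on the right referring to $U$,
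\begin{equation}\label{crude}
|\E F(U)-\E F(z_U)|\le C|F|_3\sum_i(\nu_i^3+\sigma_i^3)+C|F|_2\sup_{\|\theta\|=1}\|A_\theta\| .
\end{equation}
To see this, replace the pairs by Gaussian pairs one at a time. Pair $i$ enters through $g_i+\zeta_i\ell_i$, whose first two conditional moments do not change, and this gives the first term. The second comes from \eqref{int1} with $z_U$ in place of $z$, because $\|Y_1(\theta)\|_2\le C\|A_\theta\|$.

\subsection*{Step 2: derivatives of $f$ are bounded on average}

A \emph{hybrid} is a statistic obtained from $w$ by replacing some of the pairs by their Gaussian counterparts. We keep the notation $(\zeta_i,g_i)$ for its pairs. Its covariance is $I_K$ and \eqref{basic} still holds. To \emph{freeze} the index $j$ at $(x,y)\in\R\times\R^K$ means to substitute these values for $(\zeta_j,g_j)$. Put $\omega_j(x)=1$ if $|x|\sigma_j\le1/16$, and $\omega_j(x)=\e^{-1/12}$ otherwise.

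\begin{lemma}\label{lem:weight}
Let $F$ be a partial derivative of $f$ of order at most six. Let $W$ be a hybrid with at most two frozen indices, and let $\omega$ be the product of their weights $\omega_j(x_j)$.
\begin{itemize}
\item[(a)] If $\xi$ is a sum of terms that each depend on at most four unfrozen pairs, then $|\E\{\xi F(W)\}|\le C\omega\|\xi\|_{4/3}$. In particular, for $r\le3$ linear forms in the unfrozen $\zeta_j$, we have $|\E\{\xi_1\cdots\xi_rF(W)\}|\le C\omega\prod_n\|\xi_n\|_2$.
\item[(b)] For four such linear forms, with $\xi_1=\sum_jc_j\zeta_j$,
\[
|\E\{\xi_1\xi_2\xi_3\xi_4F(W)\}|\le C\omega\Big\{\|\xi_1\|_2+\e^{-1/6}\Big(\sum_j|c_j|^3\Big)^{1/3}\Big\}\|\xi_2\|_2\|\xi_3\|_2\|\xi_4\|_2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $|F|_0\le2\e^{-1/12}$, we may assume that $\omega=1$. First consider a set $I$ of indices and vectors $u_i\in\R^K$ such that
\begin{equation}\label{goodI}
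\sum_{i\notin I}(\E\|g_i\|^2+\sigma_i^2)\le\frac14,\qquad \sum_{i\in I}\|u_i\|^2\le\frac1{16}.
\end{equation}
We claim that $U=\sum_{i\in I}(g_i+u_i\zeta_i)+\sum_{i<j\in I}a_{ij}\zeta_i\zeta_j$ satisfies $\sup_y|\E F(y+U)|\le C$.

The set $I_1=\{i\in I:\|u_i\|>\e^{1/8}\}$ has at most $\e^{-1/4}$ elements, and each has $\E\|g_i\|^2+\sigma_i^2\le C\e^{1/2}$. Hence $U=U_0+\sum_{i\in I_1}u_i\zeta_i+R$, where $U_0$ is defined like $U$ with $I\setminus I_1$ in place of $I$, and $\E\|R\|^2\le C\e^{1/4}$. The middle term is independent of $U_0$. By \eqref{goodI}, the standard deviation of $U_0$ in every direction lies in $[1/2,5/4]$. Dropping $R$ and applying \eqref{crude} to $U_0$, we get
\[
\sup_y|\E F(y+U)|\le\sup_y|\E F(y+z_{U_0})|+C\e^{1/8}\e^{-9/100}.
\]
The first term is at most $C|f|_0$, as one sees by moving the derivatives onto the Gaussian density. This proves the claim.

Now put each unfrozen index into a random set $S$ independently with probability $p$, and define
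\[
\pi(p)=\E\big[\xi\,\E\{F(W)\mid S,(\zeta_i,g_i)_{i\in S}\}\big],
\]
where $\xi=\xi_1\xi_2\xi_3\xi_4$ in case (b). If $F(W)=\sum_JF_J$ is the Hoeffding decomposition, then $\pi(p)=\sum_{|J|\le4}p^{|J|}\E(\xi F_J)$. So $\pi$ is a polynomial of degree at most four, and Lagrange interpolation gives
\[
|\E\{\xi F(W)\}|=|\pi(1)|\le C\max_{0\le p\le1/(1000K)}|\pi(p)| .
\]

Fix such a $p$, and let $I$ be the set of unfrozen indices outside $S$. Under the conditioning, $W$ has the form $y+U$ with $u_i=\sum_{j\in S}a_{ij}\zeta_j+\sum_{j\text{ frozen}}a_{ij}x_j$. The frozen indices contribute at most $1/8$ to $(\sum_i\|u_i\|^2)^{1/2}$, and $O(\e^{1/2})$ to the first sum in \eqref{goodI}. The variables
\[
\sum_{i\in S}(\E\|g_i\|^2+\sigma_i^2)\qquad\text{and}\qquad\sum_i\Big\|\sum_{j\in S}a_{ij}\zeta_j\Big\|^2
\]
have means at most $2Kp\le1/500$. Their variances are $O(\e)$, by \eqref{basic} and by \eqref{var} applied to the variables $\zeta_j\1_{j\in S}$. Hence \eqref{goodI} holds outside an event $B$ with $\P(B)\le C\e$, and
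\[
|\pi(p)|\le C\,\E|\xi|+C\e^{-1/12}\E(|\xi|\1_B).
\]
Part (a) follows from H\"older's inequality.

For (b), assume that $\|\xi_1\|_2=1$. Split each $\zeta_j$ into its centered truncation at level $M=\e^{-1/12}$ and the remainder, and split $\xi_1=\xi'+\xi''$ accordingly. Rosenthal's inequality gives $\E\xi'^8\le CM^4$ and $\E\xi''^4\le C(M^{-4}+\sum_jc_j^4)$. Thus $\E(\xi_1^4\1_B)\le C(\e^{1/3}+\sum_jc_j^4)$, and H\"older's inequality gives (b).
\end{proof}

Part (a) also holds with $w_s$ in place of $W$, when $\xi$ is a function of the Gaussian pairs. For $s\ge1/2$, condition on $z$ and apply it to $f\{s^{1/2}\cdot+(1-s)^{1/2}z\}$. For $s<1/2$, integrate over $z$ first.

The weights do not affect low moments. Since $\E\{(1+|\zeta_j|^3)\1(|\zeta_j|\sigma_j>1/16)\}\le C\sigma_j\le C\e^{1/4}$, H\"older's inequality gives
\begin{equation}\label{wm}
\E\{\omega_j(\zeta_j)|\zeta_j|^p\|g_j\|^q\}\le C\nu_j^q\qquad\text{if }p+q\le3\text{ and }q\le2 .
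\end{equation}

\subsection*{Step 3: a first comparison}

Let $F$ be a third-order derivative of $f$. For a hybrid $W$, let $W[k;x,y]$ be the result of freezing $k$ at $(x,y)$. By Lemma \ref{lem:weight}(a), for $n\le3$ the $n$th derivative of $\lambda\mapsto\E F(W[k;\lambda x,\lambda y])$ on $[0,1]$ is $O\{\omega_k(x)(\|y\|+|x|\sigma_k)^n\}$.

The case $n=3$ and \eqref{wm} show that making pair $k$ Gaussian changes $\E F(W)$ by $O(\e^{-1/12}\nu_k^3+\sigma_k^3)$. These errors sum to $O(\e^{1/2})$. Together with \eqref{gam} and \eqref{int1}, this gives
\begin{equation}\label{first}
\E F(W)=\E F(z)+O(\e^{1/2}),\qquad \E F(w_s)=\E F(z)+O(\e^{1/2}).
\end{equation}
The case $n=2$ gives $\E F(W)=\E F(W[k;0,0])+O(\nu_k^2+\sigma_k^2)$. Combining this with the case $n=1$, we obtain
\begin{equation}\label{firstfrozen}
\E F(W[k;x,y])=\E F(z)+O(\|y\|+|x|\sigma_k+\e^{1/2})\qquad\text{if }|x|\sigma_k\le1/16 .
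\end{equation}

\subsection*{Step 4: integration by parts along a row}

Define $\vartheta_k\ge0$ by
\[
\vartheta_k^2=\e\sigma_k^2+\sum_{m,n=1}^K\Big\{(A^{(m)}b^{(n)}+A^{(n)}b^{(m)})_k^2+\sum_i(A^{(m)}A^{(n)})_{ki}^2\Big\}.
\]
By polarization and the bound $\|A^{(m)}A^{(n)}\|_\HS^2\le\Lambda$, we have $\sum_k\vartheta_k^2\le C\e$.

In this step, $W$ is a hybrid with $k$ frozen at $(x,y)$, where $\sigma_k>0$ and $|x|\sigma_k\le1/16$. Abbreviate $\ell=\ell_k$ and $\sigma=\sigma_k$, and put
\[
\rho=\vartheta_k+|x|\sigma^2,\qquad \bar\sigma=\sigma+(L_k/\rho)^{1/2},\qquad E_r(F)=\E\langle\ell^{\otimes r},\nabla^rF(W)\rangle .
\]
We claim that, for $r=1,2,3$ and $F$ a derivative of $f$ of order $3-r$,
\begin{equation}\label{row}
E_r(F)=\1_{r=2}\langle\Sigma_k,\E\nabla^2F(W)\rangle+O(\rho\bar\sigma^{r-1}).
\end{equation}

Fix $j\ne k$ and write $\ell=\ell'+a_{kj}\zeta_j$. Pair $j$ enters $W$ through $g_j+\zeta_jv_j$, where $v_j=\sum_{i\ne k}a_{ji}\zeta_i+xa_{jk}$. Put $B_j=\E(\zeta_jg_j)$ and $s_j=\nu_j+\sigma_j+|x|\|a_{kj}\|$, so that $\|B_j\|\le s_j\le C$. Let $\xi$ be a monomial on $\R^K$ of degree $q\le2$, let $H$ be a third-order derivative of $f$, and define
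\[
\Xi(x',y')=\E\{\xi(\ell')H(W[j;x',y'])\}.
\]
By Lemma \ref{lem:weight}, a derivative of $\Xi$ of order at most two, in which $x'$ is differentiated $n$ times, is $O\{\omega_j(x')\sigma^qs_j^n\}$. The one exception is $q=n=2$, where part (b) adds $O\{\omega_j(x')\e^{-1/6}L_k^{1/3}\sigma\sigma_j^2\}$. We treat this extra term separately below.

Expand about the origin and use \eqref{wm}. Both $\E\{\zeta_j\Xi(\zeta_j,g_j)\}$ and $\E\{(\partial_{x'}+B_j^\T\nabla_{y'})\Xi(\zeta_j,g_j)\}$ equal $(\partial_{x'}+B_j^\T\nabla_{y'})\Xi(0,0)+O(\sigma^qs_j^2)$. This gives the first of the following estimates, and the other two are obtained in the same way:
\begin{align*}
\E\{\zeta_j\xi(\ell')H(W)\}&=\E\{\xi(\ell')(v_j+B_j)^\T\nabla H(W)\}+O(\sigma^qs_j^2),\\
\E\{\zeta_j^2\xi(\ell')H(W)\}&=\E\{\xi(\ell')H(W)\}+O(\sigma^qs_j),\\
\E\{\zeta_j^3\xi(\ell')H(W)\}&=O(\sigma^q).
\end{align*}
Now take $\xi$ of degree $r-1$, expand $\xi(\ell'+a_{kj}\zeta_j)$ in powers of $\zeta_j$, and apply these three estimates. Then replace $\ell'$ by $\ell$ in the main terms, bounding the difference by Lemma \ref{lem:weight}(a) conditionally on pair $j$. The result is
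\begin{align*}
\E\{\zeta_j\xi(\ell)H(W)\}&=\E\{a_{kj}^\T\nabla\xi(\ell)H(W)\}+\E\{\xi(\ell)(v_j+B_j)^\T\nabla H(W)\}\\
&\qquad+O\Big(\sum_{n=0}^{r-1}\sigma^{r-1-n}\|a_{kj}\|^ns_j^{2-n}\Big).
\end{align*}

Multiply by a coordinate of $a_{kj}$ and sum over $j$. By \eqref{basic} and Cauchy--Schwarz,
\[
\sum_j\|a_{kj}\|s_j^2\le C(\sigma\e^{1/2}+x^2L_k)\le C\rho,\qquad \sum_j\|a_{kj}\|^2s_j\le C(\rho L_k)^{1/2}.
\]
So the errors sum to $O(\rho\bar\sigma^{r-1})$. The extra term occurs only for $r=3$. By Young's inequality it sums to at most
\[
C\e^{1/3}L_k^{1/3}\sigma^2\le C(L_k+\e^{1/2}\sigma^3)\le C\rho\bar\sigma^2 .
\]
With $\Theta=\sum_ja_{kj}(v_j+B_j)^\T$, we have shown that
\[
E_r(F)=(r-1)E_{r-2}\big(\langle\Sigma_k,\nabla^2F\rangle\big)+\E\langle\Theta\otimes\ell^{\otimes(r-1)},\nabla^{r+1}F(W)\rangle+O(\rho\bar\sigma^{r-1}),
\]
where the first term is absent if $r=1$. Only the symmetric part of $\Theta$ matters, and
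\[
\Theta_{mn}=(A^{(m)}b^{(n)})_k+x(\Sigma_k)_{mn}+\sum_{i\ne k}(A^{(m)}A^{(n)})_{ki}\zeta_i .
\]
Each entry of the symmetric part is thus a constant plus a linear form, both of size $O(\rho)$. By Lemma \ref{lem:weight}(a), the term containing $\Theta$ is $O(\rho\sigma^{r-1})$. This proves \eqref{row} for $r=1,2$. For $r=3$, the first term is $O(\sigma^2\rho)$ by the case $r=1$.

\subsection*{Step 5: the replacement}

Let $\mathcal T=\E\nabla^3f(z)$, whose entries are $O(1)$. For a hybrid $W$, put $\phi(x,y)=\E f(W[k;x,y])$, and let $P_2$ be the second-order Taylor polynomial of $\phi$ at the origin. We claim that, for all $(x,y)$,
\begin{equation}\label{taylor}
\phi(x,y)=P_2(x,y)+\tfrac12x^2\langle y\otimes\Sigma_k,\mathcal T\rangle+O\{R_k(x,y)\},
\end{equation}
where
\[
R_k(x,y)=\|y\|^3+|x|^3L_k+x^4\sigma_k^4+\vartheta_k|x|(\|y\|^2+x^2\sigma_k^2)+\e^{1/2}x^2\sigma_k^2\|y\| .
\]

Suppose first that $|x|\sigma_k\le1/16$. If $\sigma_k=0$, then $\ell_k=0$ and \eqref{taylor} is immediate from Lemma \ref{lem:weight}. Otherwise, the third derivative of $\lambda\mapsto\phi(\lambda x,\lambda y)$ is $\E\langle(y+x\ell_k)^{\otimes3},\nabla^3f(W[k;\lambda x,\lambda y])\rangle$. Expand the tensor power and apply \eqref{row} and \eqref{firstfrozen}, noting that $\rho\bar\sigma^{r-1}$ increases with $\rho$. The derivative equals $3x^2\langle y\otimes\Sigma_k,\mathcal T\rangle$, up to a constant times
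\[
\|y\|^3+|x|\rho(\|y\|+|x|\bar\sigma)^2+x^2\sigma_k^2\|y\|(\|y\|+|x|\sigma_k+\e^{1/2}).
\]
This is $O(R_k)$, because Young's inequality bounds $x^2\sigma_k^2\|y\|^2$ and $|x|^3\sigma_k^3\|y\|$ by $\|y\|^3+x^4\sigma_k^4$ in this range.

Suppose next that $|x|\sigma_k>1/16$. Then $|\phi|\le2$, and $|P_2|\le C(1+\|y\|^2+x^2\sigma_k^2)$ by Lemma \ref{lem:weight}. Every term in \eqref{taylor} is now $O(\|y\|^3+x^4\sigma_k^4)$. This proves the claim.

For either version of pair $k$,
\[
\E R_k(\zeta_k,g_k)\le C\big\{\nu_k^3+L_k+\sigma_k^4+\vartheta_k(\nu_k^2+\sigma_k^2)+\e^{1/2}\sigma_k^2(\E\|g_k\|^2)^{1/2}\big\}.
\]
By \eqref{basic} and Cauchy--Schwarz, the sum over $k$ is $O(\e)$. The mean of $P_2$ is the same for both versions, and $\E\{(\zeta_k^*)^2g_k^*\}=0$. Replacing the pairs one at a time therefore gives
\[
\E f(w)-\E f(w^*)=\frac12\sum_k\langle\E(\zeta_k^2g_k)\otimes\Sigma_k,\mathcal T\rangle+O(\e).
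\]
Next, \eqref{gam}, \eqref{int2}, \eqref{first} and Lemma \ref{lem:weight}(a) for $w_s$ give
\[
\E f(w^*)-\E f(z)=\tfrac13\E\{\bar\Gamma_2(\nabla)f(z)\}+O(\e).
\]
Since $2\bar\Gamma_2(\theta)=\tr(A_\theta^3)+3b_\theta^\T A_\theta b_\theta$, formula \eqref{third} and polarization show that the two main terms add up to $\frac16\langle\E w^{\otimes3},\mathcal T\rangle+O(L)$. As $\int f\,d\Psi=\E f(z)+\frac16\langle\E w^{\otimes3},\mathcal T\rangle$, the lemma follows. \qed

\section{Proof of Lemma \ref{lem:high}}\label{app:high}

The proof reduces $w$ to a polynomial in random signs, and then applies Lemma \ref{lem:lin} or Lemma \ref{lem:quad} from Appendix \ref{app:supp}, according to the direction of $t$.

Take two independent copies $(\zeta_i^\pm,g_i^\pm)$ of each pair, and let an independent uniform sign $s_i$ select which one is $(\zeta_i,g_i)$. Put $\tilde\zeta_i=(\zeta_i^+-\zeta_i^-)/2$ and $\tilde g_i=(g_i^+-g_i^-)/2$. Then $\E\tilde\zeta_i^2=1/2$ and $\E\tilde\zeta_i^4\le\beta$. Define
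\[
J=\{i:|\tilde\zeta_i|\sigma_i\le\e^{1/5}\},\qquad J_0=\{i:|\tilde\zeta_i|\le2\beta^{1/2}\},
\]
and note that $J_0\subseteq J$. Let $\mathcal G$ be generated by all the copies and by the signs $s_i$ with $i\notin J$. Given $\mathcal G$, the variable $t^\T w$ is a constant plus $\sum_{i\in J}c_is_i+\sum_{i<j\in J}m_{ij}s_is_j$, where
\[
c_i=t^\T(\tilde g_i+\tilde\zeta_i\bar\ell_i),\qquad \bar\ell_i=\E(\ell_i\mid\mathcal G),\qquad m_{ij}=t^\T a_{ij}\tilde\zeta_i\tilde\zeta_j .
\]
Let $M=(m_{ij})_{i,j\in J}$, $\Sigma=\sum_{i<j}a_{ij}a_{ij}^\T$ and $\Gamma=\sum_i\tilde\zeta_i^2\ell_i\ell_i^\T$. Let $\mathcal E\in\mathcal G$ be the event that the following all hold:
\begin{itemize}
\item[(i)] $\|\E(\Gamma\mid\mathcal G)-\Sigma\|\le1/100$;
\item[(ii)] $\sum_{i\in J}\tilde g_i\tilde g_i^\T\1(\|\tilde g_i\|\le100\e)\succeq(I-\Sigma)/2-3I/100$;
\item[(iii)] $\sum_{i<j\in J_0}a_{ij}a_{ij}^\T\tilde\zeta_i^2\tilde\zeta_j^2\succeq\Sigma/16-I/3200$;
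\item[(iv)] $\|M\|\le C\e^{1/16}\|t\|$ for all $t$.
\end{itemize}
We first show that each condition fails with probability $O(\e)$.

For (i), note that $\E\Gamma=\Sigma$, and put $y_i=\tilde\zeta_i^2-1/2$. Then
\[
\Gamma=\frac12\sum_i\ell_i\ell_i^\T+\sum_iy_i\Sigma_i+\sum_{i,j}a_{ij}a_{ij}^\T y_i(\zeta_j^2-1)+\sum_i\sum_{j\ne j'}a_{ij}a_{ij'}^\T y_i\zeta_j\zeta_{j'} .
\]
The entries of the first sum have variance $O(\e)$ by \eqref{var}. In the other sums, two terms are uncorrelated unless they have the same set of indices, so the variances are $O(\sum_i\sigma_i^4)=O(\e)$. Now use Jensen's and Chebyshev's inequalities.

For (ii), first sum over all $i$. Without the indicators the mean is $(I-\Sigma)/2$, and the indicators change it by at most $L/(100\e)\le1/100$. The variances of the entries are $O(\e L)$. The expected number of indices outside $J$ is $O(\e^{1/5})$, so with probability $1-O(\e)$ there are at most $1/\e$ of them. They then contribute at most $10^4\e$.

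For (iii), the variables $\tilde\zeta_i^2\1_{i\in J_0}$ are independent, are bounded by $4\beta$, and have means at least $1/4$. So the mean of the sum is $\succeq\Sigma/16$. By the Efron--Stein inequality, the variances of its entries are $O(\sum_i\sigma_i^4)$.

For (iv), take $\|t\|=1$. Put $x_i=\tilde\zeta_i^2\1_{i\in J}$ and $x_i'=x_i\1(|\tilde\zeta_i|>\e^{-1/16})$. The submatrix of $M$ on the indices with $x_i'=0$ has norm at most $\e^{-1/8}\|A_t\|\le\e^{1/8}$. The rest of $M$ has squared Hilbert--Schmidt norm at most $2Y$, where $Y=\sum_{i,j}\|a_{ij}\|^2x_i'x_j$ has mean $O(\e^{1/8})$. Write the Hoeffding decomposition as $Y-\E Y=\sum_iY_i+Y'$. Then
\[
|Y_i|\le C\e^{2/5},\qquad \sum_i\E Y_i^2\le C\e,\qquad \E Y'^2\le C\sum_{i,j}\|a_{ij}\|^4\le C\e^{4/3}.
\]
Hence $\E(\sum_iY_i)^4\le C\e^{9/5}$, and
\[
\P(Y-\E Y>2\e^{1/8})\le C(\e^{9/5-1/2}+\e^{4/3-1/4})\le C\e .
\]

It remains to bound $|\E(e^{\mathrm it^\T w}\mid\mathcal G)|$ by $\e^{3K+1}$ on $\mathcal E$, for $\e^{-1/200}\le\|t\|\le T$.

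\emph{Case 1: $t^\T\Sigma t\le\|t\|^2/100$.} We may assume that $100\e T\le1$. Since $\sin^2x\ge x^2/2$ for $|x|\le1$, (ii) gives $\sum_{i\in J}\sin^2(t^\T\tilde g_i)\ge0.23\|t\|^2$. By (i),
\[
\sum_{i\in J}\tilde\zeta_i^2(t^\T\bar\ell_i)^2+\|M\|_\HS^2\le t^\T\E(\Gamma\mid\mathcal G)t\le0.02\|t\|^2 .
\]
The elementary inequality
\begin{equation}\label{sin}
\sin^2(x+y)\ge\tfrac12\sin^2x-y^2
\end{equation}
now yields $\sum_{i\in J}\sin^2c_i-4\|M\|_\HS^2\ge0.03\|t\|^2$. By (iv), Lemma \ref{lem:lin} applies with $p=c\min(\|t\|^{-1},\e^{-1/8}\|t\|^{-2})$. It gives the bound $11\exp(-c\,\e^{-1/200})\le\e^{3K+1}$.

\emph{Case 2: $t^\T\Sigma t>\|t\|^2/100$.} Condition also on the signs in $J\setminus J_0$. The quadratic part is then given by the submatrix $M_0$ of $M$ on $J_0$. By (iii), $H=\|M_0\|_\HS$ lies between $\|t\|/40$ and $C\|t\|$. Moreover,
\[
\|M_0\|\le C\e^{1/4}H,\qquad \sum_{i,j\in J_0}|m_{ij}|^3\le C\e\|t\|H^2 .
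\]
If the constant in $T=c/\e$ is small enough, Lemma \ref{lem:quad} applies with $\delta=\e^{1/500}$ and $k=500(3K+1)$. It gives the bound $\delta^k=\e^{3K+1}$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

It suffices to prove, for $K=1$ and with constants depending only on $\gamma$ and $\tau$, that
\begin{equation}\label{goals}
\Lambda\le C(\kappa_4+L),\qquad \kappa_4\le C(\Lambda+L),\qquad \kappa_3+\kappa_4\le C(\Delta+L).
\end{equation}
Indeed, passing from $w$ to $\theta^\T w$ with $\|\theta\|=1$ does not increase $\Delta$ or $L$. Taking suprema over $\theta$ then gives \eqref{goals} for every $K$, and the theorem follows from \eqref{main}.

Let $K=1$, and write $A$ and $b$ for $A_1$ and $b_1$. Since $\Var(\zeta_i^2)\ge\tau$, we have $\|\zeta_i\|_p\le C_p$ and $\|g_i\|_p\le C_p\|g_i\|_2$ for every $p$. Hence $L\le C$. By the Rosenthal and Hanson--Wright inequalities, all hybrids have bounded moments of every order.

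\emph{The fourth cumulant.} Put $h=Ab$, $\mu_{r,k}=\E\zeta_k^r$ and $s=\sum_k\sigma_k^4$. Diagonalizing $A$ gives $\E(w^*)^4-3=3\tr(A^4)+12\|h\|^2$. Write a hybrid as $U+D$, where $D=g_k+\zeta_k\ell_k$. Changing pair $k$ from its Gaussian to its original version adds $4\E(UD^3)+\E D^4-\E(D^*)^4$ to the fourth moment. Direct expansion gives
\begin{align*}
\E(UD^3)&=3\E(g_k^2\zeta_k)h_k+3\E(g_k\zeta_k^2)\E(U\ell_k^2)+\mu_{3,k}\E(U\ell_k^3),\\
\E(U\ell_k^2)&=(A^3)_{kk}+O\Big(\sum_ja_{kj}^2\nu_j\Big),\\
\E(U\ell_k^3)&=3\sigma_k^2h_k+O\Big(\sum_j|a_{kj}|^3\nu_j+\sum_ja_{kj}^2|(A^2)_{kj}|\Big),\\
\E D^4-\E(D^*)^4&=3(\mu_{4,k}-3)\sigma_k^4+O\Big(\nu_k^4+\nu_k^2\sigma_k^2+\nu_kL_k+\sum_ja_{kj}^4\Big).
\end{align*}
By Cauchy--Schwarz, each of
\[
\sum_k\nu_k^2|h_k|,\qquad \sum_{k,j}a_{kj}^2\nu_k\nu_j\le\sum_k\nu_k^2\sigma_k^2,\qquad \sum_{k,j}a_{kj}^2|(A^2)_{kj}|
\]
is $O(L^{2/3}\Lambda^{1/2})$. Also $\sum_k\nu_k|(A^3)_{kk}|\le(\Lambda\sum_k\nu_k^2\sigma_k^2)^{1/2}=O(L^{1/3}\Lambda^{3/4})$, and the other error terms sum to $O(L^{4/3})$. Since $L$ and $\Lambda$ are bounded, all of these are $O(L+L^{1/3}\Lambda^{2/3})$. Completing a square, we find
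\begin{align*}
\frac{\E w^4-3}3&=\{\tr(A^4)-2s\}+\sum_k(2h_k+\mu_{3,k}\sigma_k^2)^2\\
&\qquad+\sum_k(\mu_{4,k}-\mu_{3,k}^2-1)\sigma_k^4+O(L+L^{1/3}\Lambda^{2/3}).
\end{align*}
This gives the second bound in \eqref{goals}.

By Lemma \ref{lem:trace} and H\"older's inequality,
\[
\tr(A^4)-2s\ge-2\sum_{i,j}a_{ij}^2\sigma_i\sigma_j\ge-CL^{2/3}\Big(\sum_i\sigma_i^3\Big)^{2/3}\ge-CL^{2/3}\Lambda^{1/3}.
\]
The other two main terms are nonnegative, and the last is at least $\tau s$. So each of the three main terms is at most $C(\kappa_4+L+L^{1/3}\Lambda^{2/3})$. The same bound then holds for $s$, for $\tr(A^4)$ and for $\|h\|^2$, and hence for $\Lambda$. Young's inequality gives the first bound in \eqref{goals}.

\emph{Test functions of polynomial growth.} We claim that if $|f^{(j)}(x)|\le(1+|x|)^5$ for $j=0,\ldots,6$, then
\begin{equation}\label{growth}
|\E f(w)-\E f(z)|\le C(\kappa_3+\Lambda+L).
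\end{equation}
This is trivial unless $\e\le c$. Freezing an index at $(x,y)$ multiplies the bounds on the $L^p$ norms of a hybrid by at most $C(1+|x|+|y|)$. H\"older's inequality therefore gives the conclusions of Lemma \ref{lem:weight}, for hybrids and for $w_s$, with each weight $\omega_j(x)$ replaced by $(1+|x|+|y|)^5$. Steps 3--5 of Appendix \ref{app:low} use $f$ only through these conclusions, which now also supply the bounds on $|\phi|$ and $\mathcal T$. Every remainder in those steps is thus multiplied by the new weights. The remainders are sums of monomials in $|x|$ and $|y|$, and
\[
\E\{(1+|\zeta_j|+|g_j|)^5|\zeta_j|^p|g_j|^q\}\le C_{p,q}\|g_j\|_2^q .
\]
So their expectations obey the same bounds as before. Hence $|\E f(w)-\int f\,d\Psi|\le C\e$, which implies \eqref{growth}.

\emph{The lower bound.} Fix a smooth function $\chi$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Let $R\ge1$ and $q\in\{3,4\}$. The function $x^q\chi(x/R)$ has total variation at most $CR^4$. The function $Rx^q\{1-\chi(x/R)\}$ and its first six derivatives are bounded by $C(1+|x|)^5$. By \eqref{growth} and the first bound in \eqref{goals},
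\[
\kappa_3+\kappa_4\le CR^4\Delta+\frac CR(\kappa_3+\kappa_4+L).
\]
Taking $R$ to be a large constant gives the third bound in \eqref{goals}. \qed

\section{Supporting lemmas}\label{app:supp}

In Lemmas \ref{lem:lin} and \ref{lem:quad}, the $s_i$ are independent uniform signs, $M=(m_{ij})$ is a real symmetric matrix with zero diagonal, and
\[
P=\sum_ic_is_i+\sum_{i<j}m_{ij}s_is_j
\]
with arbitrary real $c_i$.

\begin{lemma}\label{lem:lin}
If $0<p\le1$, $p\|M\|_\HS\le1/25$ and $p\|M\|^2\le2$, then
\[
|\E e^{\mathrm iP}|\le11\exp\Big\{-\frac p{20}\Big(\sum_i\sin^2c_i-4\|M\|_\HS^2\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Write $P=\ell+R$, where $\ell$ is the linear part, and suppose first that $\|R\|_2\le1/25$. The squared Walsh coefficients of $e^{\mathrm i\ell}$ are $\prod_{i\in S}\sin^2c_i\prod_{i\notin S}\cos^2c_i$. Their sum over $|S|\le2r$ is at most $4^r\prod_i(1-\frac12\sin^2c_i)$. The polynomial $R^r$ has degree at most $2r$. Bonami's inequality $\|R\|_{2r}\le(2r-1)\|R\|_2$ \citep[Chapter 9]{OD} gives $\|R^r\|_2\le(2r/25)^r$. Hence
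\begin{equation}\label{smallR}
|\E e^{\mathrm iP}|\le\sum_{r\ge0}\frac{|\E(R^re^{\mathrm i\ell})|}{r!}\le\sum_{r\ge0}\Big(\frac{4e}{25}\Big)^re^{-\sum_i\sin^2c_i/4}\le2e^{-\sum_i\sin^2c_i/4}.
\end{equation}

In general, let $I$ contain each index independently with probability $p$. Call $I$ good if $\sum_{i<j\in I}m_{ij}^2\le1/625$. By Markov's inequality, this has probability at least $1/2$. Fix a good $I$, and put $u_i=c_i+(Ms)_i$ and $u_i'=\sum_{j\in I}m_{ij}s_j$. Conditioning on the signs outside $I$ and using \eqref{smallR} gives
\[
|\E e^{\mathrm iP}|\le2\,\E\exp\Big\{-\frac14\sum_{i\in I}\sin^2(u_i-u_i')\Big\}.
\]
The integrand does not depend on the signs in $I$, and for at least half of their values $\sum_{i\in I}u_i'^2\le1$. By \eqref{sin}, the right side is at most $4e^{1/4}\E\exp(-\frac18\sum_{i\in I}\sin^2u_i)$.

Now average over good $I$, use $1-e^{-x/8}\ge x/10$ on $[0,1]$, and apply \eqref{sin} again. This gives
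\[
|\E e^{\mathrm iP}|\le11\,\E\exp\Big(-\frac p{10}\sum_i\sin^2u_i\Big)\le11e^{-p\sum_i\sin^2c_i/20}\,\E e^{p\|Ms\|^2/10}.
\]
Finally, let $G$ be a standard normal vector and $\lambda=p/10$. Since $2\lambda\|M\|^2\le1/2$,
\[
\E e^{\lambda\|Ms\|^2}=\E e^{(2\lambda)^{1/2}G^\T Ms}\le\E e^{\lambda\|MG\|^2}\le e^{2\lambda\|M\|_\HS^2}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quad}
There is an absolute constant $C_0$ with the following property. Let $k\ge1$ be an integer, let $0<\delta<1$, and put $H=\|M\|_\HS$. If
\[
H\ge\delta^{-2},\qquad \|M\|\le\delta^2H,\qquad \sum_{i,j}|m_{ij}|^3\le\frac{H^2}{C_0k^9},\qquad \delta(1+\log H)\le\frac1{C_0k^9},
\]
then $|\E e^{\mathrm iP}|\le\delta^k$.
\end{lemma}

\begin{proof}
The idea is to compare with a random walk of only $N=8k^3$ steps, which is too short for the periodicity of the cosine to matter. Below, $C_1$ denotes absolute constants that do not depend on $C_0$, and $l=1+\log H$.

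\emph{Decoupling.} By averaging, there is a partition $I\cup J$ of the indices such that $B=2(m_{ij})_{i\in I,j\in J}$ has $\|B\|_\HS\ge H$. Also $\|B\|\le2\delta^2H$. Let $B_j$ be the columns of $B$, let $s_J'$ be an independent copy of $s_J$, and put $\psi(v)=\frac14\sum_{i\in I}(1-\cos v_i)$. By Cauchy--Schwarz and the inequality $|\cos x|\le e^{-(1-\cos2x)/4}$,
\[
|\E e^{\mathrm iP}|^2\le\E\prod_{i\in I}\big|\cos\{\tfrac12B(s_J-s_J')\}_i\big|\le\E e^{-\psi\{B(s_J-s_J')\}}.
\]
There is a symmetric compound Poisson vector $Y$ with $e^{-\psi(v)}=\E\cos\langle Y,v\rangle$ for all $v$. With $\psi^*(Y)=\sum_j\sin^2\langle Y,B_j\rangle$, it follows that
\begin{equation}\label{dual}
|\E e^{\mathrm iP}|^2\le\E\prod_j\cos^2\langle Y,B_j\rangle\le\E e^{-\psi^*(Y)}.
\end{equation}

\emph{Choice of a step.} Let $v=\sum_j\epsilon_jB_j$, where the $\epsilon_j$ are independent and equal $2$ or $-2$ with probability $p/2$ each, and 0 otherwise. Choose $p$ so that $\E\|v\|^2=4p\|B\|_\HS^2=R^2$, where $R=1/\delta$. Then $p\le R^2/(4H^2)\le1/4$ and $R\le\delta H$. For fixed vectors $y$ and $u$,
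\begin{equation}\label{step}
1-\E\cos\langle y,v\rangle\le2p\psi^*(y),\qquad \E\langle v,u\rangle^2\le16p\delta^4H^2\|u\|^2 .
\end{equation}
In particular $\E v_i^2\le4\delta^2$. Rosenthal's inequality and a direct calculation give
\[
\E\sum_i|v_i|^3\le C_1R^2\Big(\frac1{C_0k^9}+\delta\Big),\qquad \E\|v\|^4\le3R^4+4R^2\|B\|^2\le19R^2\delta^2H^2 .
\]
If $C_0$ is large, the three events
\[
\|v\|<R/2,\qquad \|v\|>13\delta H,\qquad \sum_i|v_i|^3>\|v\|^2/(4N^3)
\]
therefore contribute at most $R^2/4$, $R^2/8$ and $R^2/8$ to $\E\|v\|^2$. At most $C_1l$ dyadic intervals are needed to cover $[R/2,13\delta H]$. So for some $r$ in this range, the event
\[
\mathcal D=\Big\{r\le\|v\|<2r,\ \sum_i|v_i|^3\le r^2/N^3\Big\}
\]
has probability at least $R^2/(C_1lr^2)$. Thus $p/\P(\mathcal D)\le C_1lr^2/H^2$.

Let $v^{(1)},\ldots,v^{(N)}$ be independent, each with the law of $v$ given $\mathcal D$. This law is symmetric. Let $\hat\mu$ be its characteristic function, and put $S_n=v^{(1)}+\cdots+v^{(n)}$. By \eqref{step},
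\begin{equation}\label{step2}
1-\hat\mu(y)\le\psi^*(y)/\lambda,\qquad \E\langle v^{(1)},u\rangle^2\le C_1l\delta^4r^2\|u\|^2 ,
\end{equation}
where $\lambda=1/(C_1l\delta^2)\ge\max(2N,2/\delta)$.

If $\hat\mu(y)\ge1/2$, then $\hat\mu(y)^N\ge e^{-2N\{1-\hat\mu(y)\}}\ge e^{-\psi^*(y)}$. Otherwise $\psi^*(y)\ge\lambda/2\ge1/\delta$. Since $N$ is even, $e^{-\psi^*}\le\hat\mu^N+e^{-1/\delta}$ in both cases. So \eqref{dual} gives
\begin{equation}\label{short}
|\E e^{\mathrm iP}|^2\le\E\hat\mu(Y)^N+e^{-1/\delta}=\E e^{-\psi(S_N)}+e^{-1/\delta}.
\end{equation}

\emph{The short walk.} Call step $n$ exceptional if $\langle v^{(n)},S_{n-1}\rangle<-r^2/4$. Since $\|S_{n-1}\|\le2Nr$, \eqref{step2} bounds the conditional probability of this by $C_1lN^2\delta^4$. The probability of $k$ or more exceptional steps is therefore at most $(C_1lN^3\delta^4)^k\le\delta^{3k}$.

Suppose that there are fewer than $k$. An ordinary step increases $\|S_n\|^2$ by at least $r^2/2$, and an exceptional step decreases $\|S_n\|$ by at most $2r$. Some run of consecutive ordinary steps has length at least $8k^2-1$, and at its end $\|S_n\|\ge(2k-1)r$. Hence $\|S_N\|\ge(2k-1)r-2(k-1)r=r$. On the other hand, Minkowski's inequality gives $\sum_i|(S_N)_i|^3\le r^2$. Since $1-\cos x\ge x^2/2-|x|^3/6$ for all real $x$, we get $\psi(S_N)\ge r^2/12\ge1/(48\delta^2)$.

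By \eqref{short},
\[
|\E e^{\mathrm iP}|^2\le\delta^{3k}+e^{-1/(48\delta^2)}+e^{-1/\delta}.
\]
The hypotheses imply $1/\delta\ge C_0k^9\{1+2\log(1/\delta)\}$. So for large $C_0$ the right side is at most $3\delta^{3k}\le\delta^{2k}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $A=(a_{ij})$ be a real symmetric matrix with zero diagonal, and let $\sigma_i^2=\sum_ja_{ij}^2$. Then
\[
\tr(A^4)\ge2\sum_i\sigma_i^4-2\sum_{i,j}a_{ij}^2\sigma_i\sigma_j .
\]
\end{lemma}

\begin{proof}
Order the indices so that $\sigma_1\le\cdots\le\sigma_d$. Let $T$ be the strictly lower triangular part of $A$, let $D=\mathrm{diag}(\sigma_i^2)$, and put $E=\sum_{i,j}a_{ij}^2\sigma_i\sigma_j$. The matrices $TA$ and $TT^\T$ agree on and above the diagonal. Hence
\[
2\langle A^2,T^\T T\rangle=2\|TA\|_\HS^2\ge\|T^\T T\|_\HS^2+\sum_i(TT^\T)_{ii}^2 .
\]
Also $2\langle D,T^\T T\rangle=2\sum_{j<i}a_{ij}^2\sigma_j^2\le E$, and
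\[
\sum_i(TT^\T)_{ii}^2\ge\sum_i\sigma_i^4-2\sum_{i<j}a_{ij}^2\sigma_i^2\ge\sum_i\sigma_i^4-E .
\]
Therefore
\[
\tr(A^4)-\sum_i\sigma_i^4=\|A^2-D\|_\HS^2\ge2\langle A^2-D,T^\T T\rangle-\|T^\T T\|_\HS^2\ge\sum_i\sigma_i^4-2E . \qedhere
\]
\end{proof}

\end{document}
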